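\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide,amssymb,amsmath,amsthm,hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\ba}{\mathbb A}\newcommand{\bc}{\mathbb C}\newcommand{\bd}{\mathbb D}
\newcommand{\bq}{\mathbb Q}\newcommand{\br}{\mathbb R}\newcommand{\bz}{\mathbb Z}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\mc}{\mathcal C}\newcommand{\md}{\mathcal D}\newcommand{\me}{\mathcal E}
\newcommand{\mf}{\mathcal F}\newcommand{\mh}{\mathcal H}\newcommand{\ml}{\mathcal L}
\newcommand{\mo}{\mathcal O}\newcommand{\mr}{\mathcal R}\newcommand{\ms}{\mathcal S}
\newcommand{\my}{\mathcal Y}
\newcommand{\fa}{\mathfrak a}\newcommand{\ff}{\mathfrak f}\newcommand{\fn}{\mathfrak n}
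\newcommand{\fX}{\mathfrak X}
\newcommand{\sfa}{\mathsf a}\newcommand{\sfb}{\mathsf b}
\newcommand{\GL}{\mathrm{GL}}\newcommand{\SL}{\mathrm{SL}}\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Mp}{\widetilde{\mathrm{SL}}_2}
\newcommand{\Eis}{\mathrm{Eis}}\newcommand{\Nm}{\mathrm{Nm}}
\DeclareMathOperator{\Sym}{Sym}\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Critical values of Dirichlet series on metaplectic $\SL_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Dirichlet series formed from the Fourier coefficients of a cusp form of half
integral weight has no Euler product. We prove that, for forms of cohomological
origin over a totally imaginary field, its critical values are nevertheless
algebraic multiples of explicit CM periods. The periods do not depend on the cusp
form. We prove the same for the Rankin--Selberg convolution of two such forms.
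Through the Whittaker period formula, this evaluates the generating series of the
central values $L(\frac12,\Pi\otimes\chi_d)$ up to an algebraic factor.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

Waldspurger's formula \cite{wald81} identifies the square of a single Fourier
coefficient of half integral weight with a central $L$-value. Qiu \cite{qiu} proved
an exact form of it over every number field, complex places included. We study what
happens when the coefficients are added up, over fields all of whose infinite places
are complex.

Let $F$ be a totally imaginary number field with $r$ infinite places, $\ba$ its ring
of adeles, and $\psi$ a nontrivial character of $\ba/F$. Let
$\sigma=\sigma_\infty\otimes\sigma_f$ be an irreducible genuine cuspidal
representation of $\Mp(\ba)$, orthogonal to the elementary theta series. Its nonzero
theta lifts $\Pi$ to $\PGL_2(\ba)$ are quadratic twists of one another. We say that
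$\sigma$ and $\Pi$ have \emph{weight} $m=(m_v)_{v|\infty}$, with $m_v\in\bz_{\ge0}$,
if each $\Pi_v$ is cohomological for $\Sym^{2m_v}\otimes\overline{\Sym^{2m_v}}$.
Modular elliptic curves correspond to $m=0$.

For $d\in F^\times$ let $\ell_{\psi_d}$ be the global Whittaker period for the
character $\psi(d\,\cdot)$. Fix a nonzero $\psi_\infty$-Whittaker functional
$\ell_\infty$ on $\sigma_\infty$. Put $\my=\{y\in F_\infty^\times:y^2\in F^\times\}$
and $\underline y=\diag(y,y^{-1})$. By local uniqueness, each $\varphi\in\sigma_f$ has
\emph{Fourier coefficients} $a_\varphi(y)$, $y\in\my$, defined by
\begin{equation}\label{coef}
\ell_{\psi_{y^2}}(\varphi_\infty\otimes\varphi)
=a_\varphi(y)\,|y|_\infty^{-3/2}\,
\ell_\infty\big(\sigma_\infty(\underline y)\varphi_\infty\big),
\qquad \varphi_\infty\in\sigma_\infty .
\end{equation}
We call $\varphi$ \emph{arithmetic} if all the $a_\varphi(y)$ are algebraic.

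Given integers $\kappa=(\kappa_\tau)$ indexed by the embeddings $\tau:F\to\bc$, write
$y^\kappa=\prod_\tau\tau(y)^{\kappa_\tau}$. As for Hecke characters, $\kappa$ is
\emph{critical} if it is trivial on a subgroup of finite index in $\mo_F^\times$ and
exactly one of its two exponents at each infinite place $v$ is negative. We write these
exponents as $-\alpha_v<0$ and $\beta_v\ge0$. The integer $w=\beta_v-\alpha_v$ is then
independent of $v$, and $\kappa$ has a period
\[
\Omega(\kappa)=\prod_{v|\infty}\Omega_v^{\alpha_v+\beta_v}\pi^{-\beta_v},
\]
where the $\Omega_v$ are periods of a CM abelian variety (Section \ref{notation}). For a
function $a$ on $\my$ put
\[
D(a,\kappa,s)=\frac1{[\mo_F^\times:\me]}\sum_{y\in\my/\me}a(y)\,y^\kappa\,|y|_\infty^{-s},
\]
where $\me\subset\mo_F^\times$ is a subgroup of finite index fixing the summand.

\textbf{Our aim} is to show that these series obey a law of the kind that Deligne's
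conjecture predicts for motivic $L$-functions.

\begin{theorem*}
Let $\sigma,\sigma_1,\sigma_2$ have weights $m,m_1,m_2$, and let $\kappa$ be critical.
\begin{itemize}
\item[(i)] The arithmetic vectors span $\sigma_f$.
\item[(ii)] Suppose that $\alpha_v-m_v-3$ and $\beta_v-m_v$ are even and nonnegative
for all $v|\infty$. Then for every arithmetic $\varphi\in\sigma_f$,
\[
D(a_\varphi,\kappa,0)\in\pi^{-r}\,\Omega(\kappa)\,\Qb .
\]
\item[(iii)] Suppose that $\alpha_v-m_{1,v}-m_{2,v}-4$ and $\beta_v-m_{1,v}-m_{2,v}$ are
even and nonnegative for all $v|\infty$, and that $w<-8$. Then for all arithmetic
$\varphi_i\in\sigma_{i,f}$,
\[
D(a_{\varphi_1}a_{\varphi_2},\kappa,0)\in\pi^{-2r}\,\Omega(\kappa)\,\Qb .
\]
\end{itemize}
In \emph{(ii)} and \emph{(iii)} the series is continued meromorphically in $s$ and is
regular at $s=0$.
\end{theorem*}

\noindent The parity conditions make each summand a function of $d=y^2$. Part (ii)
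reaches inside the critical strip: $w=-3$ is the centre.

Now assume $\ell_\psi\ne0$ on $\sigma$ and let $\Pi$ be the $\psi$-theta lift of
$\sigma$. For $\varphi=\otimes\varphi_v\in\sigma_f$ put
\begin{multline*}
\Lambda_\varphi(d)=\Nm(d)^{\frac12}L(\tfrac12,\Pi\otimes\chi_d)\\
\times\prod_{v\nmid\infty}
\frac{L(1,\Pi_v,\mathrm{ad})}{L(\frac12,\Pi_v\otimes\chi_d)\zeta_{F_v}(2)}
\int_{F_v}\big(\sigma_v\left(\begin{smallmatrix}1&x\\&1\end{smallmatrix}\right)
\varphi_v,\varphi_v\big)\psi_v(-dx)\,\mathrm dx ,
\end{multline*}
with the local integrals regularized as in \cite{qiu}. We extend this to a Hermitian
form on $\sigma_f$. Thus $\Lambda_\varphi(d)$ is the twisted central value, weighted by
local factors.

\begin{corollary*}
Let $\varphi$ be arithmetic and $\Lambda_\varphi(d_0)\neq0$. Let $\kappa$ be critical,
with $\alpha_v\ge 2m_v+4$ and $\beta_v\ge2m_v$ all even and $w<-8$. Then
\[
\sum_{d\in F^\times/\me^2}\Lambda_\varphi(d)\,d^{\kappa/2}
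\in\Lambda_\varphi(d_0)\,\pi^{-2r}\,\Omega(\kappa)\,\Qb .
\]
\end{corollary*}

For example, let $F=\bq(i)$, $m=0$ and $\Omega=\Gamma(\frac14)^2/\sqrt\pi$. Hurwitz
showed that $\sum\lambda^{-n}\in\Omega^n\Qb$ for $n\ge3$, where $\lambda$ runs over the
nonzero Gaussian integers. We obtain
\[
\sum_{d}\frac{a_\varphi(\sqrt d)}{(\sqrt d)^{n}}\in\frac{\Omega^{n}}{\pi}\,\Qb
\quad(n\ge3\text{ odd}),\qquad
\sum_{d}\frac{\Lambda_\varphi(d)}{d^{\,n}}\in
\Lambda_\varphi(d_0)\frac{\Omega^{2n}}{\pi^2}\,\Qb\quad(n\ge5).
\]
If $a_\varphi\ne0$, infinitely many of the values in each family are nonzero, because the
terms with least $|d|$ dominate as $n\to\infty$.\\

We now compare this with earlier work.\\

(a) Part (i) is essentially known from the work of Shintani \cite{shintani} and
Waldspurger \cite{wald85}. We prove it again because we need a precise form of it. The
series in (ii) goes back to Shimura \cite{shimura73}. Over $\bq$, period polynomials
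have been attached to it \cite{bdrr}, but we know of no algebraicity theorem for its
values. Shimura \cite{shimura81} did prove algebraicity for convolutions of holomorphic
forms of unequal weights. That method needs $q$-expansions on a Shimura variety, and its
periods depend on the form. The series in the Corollary is of the type introduced by
Bump, Friedberg and Hoffstein \cite{bfh}, who used its poles. As far as we know, its
special values have not been determined before.\\

(b) For Hecke $L$-functions of totally imaginary fields, algebraicity was proved in
general by Kings and Sprang \cite{ks}, by means of an equivariant coherent cohomology
class on a CM abelian variety. Bergeron, Charollois and Garc\'ia \cite{bcg} treated
extensions of an imaginary quadratic field with an explicit differential form. Both
papers evaluate the class on tori. See \cite{du} for explicit representatives, and
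\cite{ekrs} for an application to Rankin--Selberg $L$-functions. Our form $\Phi_x$ is that
of \cite{bcg}, and Proposition \ref{prop:compact} is a variant of the construction in
\cite{ks}. The additional input is Proposition \ref{prop:cusp}, which gives algebraicity
of the integral over a whole non-compact locally symmetric space.\\

The argument runs as follows. Theta correspondence writes $a_\varphi(y)$ as a sum of
periods of a rational cohomology class $\eta$ of $\PGL_2$ over geodesic cycles. We
restrict the Eisenstein--Kronecker class of $\GL_3$ to $\PGL_2=\mathrm{SO}_3$ and pair it
with $\eta$. The result is an algebraic multiple of $\Omega(\kappa)$, and it unfolds to
$D(a_\varphi,\kappa,0)$ times an archimedean integral that we compute. For the
convolution we restrict the class of $\GL_8$ to $\SL_2^3$ and pair it with
$\eta_1\otimes\eta_2\otimes1$. The third factor is not cuspidal, and this is why
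Proposition \ref{prop:cusp} is needed. Zeta functions weighted by periods of automorphic
forms were studied analytically by Sato \cite{sato}. The link between
$2\times2\times2$ tensors \cite{bhargava} and double Dirichlet series appears, without
cusp forms, in \cite{wen}.

The proof takes as given Waldspurger's correspondence and the standard facts on the
cohomology of $\PGL_2$ recalled in Section \ref{sec:pgl}. The Whittaker period formula
enters only in the Corollary. All results are up to $\Qb$. We do not prove a Galois
reciprocity law or $p$-adic interpolation, and we do not treat (iii) for $w\ge-8$.

\setcounter{section}{-1}
\section{Notations}\label{notation}

We regard $\Qb$ as a subfield of $\bc$, and \emph{rational} always means defined over
$\Qb$. On $F_\infty=F\otimes\br$ put $|y|_\infty=\prod_\tau\tau(y)$. The norm of an ideal
or of an element is $\Nm$, and $\chi_d$ is the character of $F(\sqrt d)/F$.

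Fix a critical $\kappa$. At each $v|\infty$ identify $F_v$ with $\bc$ by the embedding
whose exponent is negative. By Weil's description of infinity types (see
\cite[Section 1.1]{ks}), $F$ contains a CM field $K$, and these embeddings are lifted from
a CM type of $K$. So $F_\infty/\mo_F$ is isogenous to a power of an abelian variety with
CM by $K$, and it has a model over $\Qb$. Choose $\Omega_v\in\bc^\times$ such that
$\Omega_v\,dz_v$ is a rational differential on it. Up to $\Qb^\times$, the number
$\Omega_v$ depends only on the place of $K$ below $v$.

For an $F$-vector space $U$, let $\ms(U)$ be the space of $\Qb$-valued Bruhat--Schwartz
functions on $U(\ba_f)$, viewed as functions on $U$. For a scalar $\varpi$ write
$[\varpi]f(x)=f(\varpi^{-1}x)$. Note that
\begin{equation}\label{size}
|\varpi^\kappa|=\Nm(\varpi)^{w/2},\qquad \varpi\in F^\times .
\end{equation}
The symmetric space of $\SL_2(F_\infty)$ is $X=\prod_vX_v$, a product of hyperbolic
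$3$-spaces. Congruence subgroups of $\SL_2(\mo_F)$, and the unit groups $\me$, are always
taken torsion free.

\section{The Eisenstein--Kronecker form and its periods}

The results of this section that we use later are Propositions \ref{prop:compact} and
\ref{prop:cusp} and Lemmas \ref{lem:smooth} and \ref{lem:hecke}.

\subsection{The theta form}
Let $U$ have dimension $N$ over $F$, and put $n=Nr$. An $F$-basis gives complex
coordinates $z_1,\dots,z_n$ on $U_\infty=\oplus_vU_v$. Write $\Omega_i=\Omega_v$ if $z_i$
is a coordinate on $U_v$, and $dz=dz_1\wedge\dots\wedge dz_n$. Let $\mh$ be the cone of
positive Hermitian forms $h(z)=\sum h_{ij}z_i\bar z_j$, let $\mh^1$ be a level set of the
determinant, and let $\|h\|$ be the larger of the operator norms of $h$ and $h^{-1}$.
Define $\ell=\ell(h,x)\in U_\infty^*$ by $\ell_i=\sum_jh_{ij}\bar x_j$, so that
$\ell(x)=h(x)$.

For tuples $\sfa=(\sfa_v)$ and $\sfb=(\sfb_v)$ of nonnegative integers put
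\[
M=\bigotimes_v\big(\Sym^{\sfa_v}U_v^*\otimes\Sym^{\sfb_v}\overline{U_v}\otimes\det U_v^*\big),
\qquad
\Omega^{\sfa,\sfb}=\prod_v\Omega_v^{N+\sfa_v+\sfb_v}\pi^{-\sfb_v}.
\]
The coordinates give $M$ a rational structure $M(\Qb)$ stable under $\GL(U)$. The
$M$-valued form
\[
\Phi_x=e^{-h(x)}\,d\ell_1\wedge\dots\wedge d\ell_n\otimes\ell^{\sfa}\bar x^{\sfb}dz
\]
on $\mh$ is equivariant in $(h,x)$. It is closed, being the pull-back of a holomorphic
form of top degree in $\ell$. For $f\in\ms(U)$ put $\theta_f=\sum_{x\in U}f(x)\Phi_x$.

\begin{definition}
A function $f\in\ms(U)$ is \emph{regular} if there are an $\mo_F$-lattice $L$, a point
$x_0\in U\setminus L$ and a character $\chi\neq1$ of $L$ of finite order such that $f$ is
supported on $x_0+L$ and $f(x_0+\lambda)=\chi(\lambda)$. When $U=W\otimes F^2$, it is
\emph{strongly regular} if moreover, for every line $e\subset F^2$, we have
$x_0\notin L+W\otimes e$ and $\chi$ is nontrivial on $L\cap(W\otimes e)$.
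\end{definition}

Put $\delta(h,z)=\min_{\lambda\in L}h(z+\lambda)$. Let $\delta^*(h)$ be the minimum of the
form dual to $h$ on the set of real linear forms $\xi$ with $e^{2\pi i\xi}|_L=\chi^{-1}$.

\begin{lemma}\label{lem:est}
For each polynomial $P$ on the real vector space $U_\infty$ there are $C,c>0$ with
\[
\sum_{\lambda\in L}\chi(\lambda)P(z+\lambda)e^{-h(z+\lambda)}
\ll\|h\|^C\exp\big(-c\max\{\delta(h,z),\delta^*(h)\}\big).
\]
\end{lemma}
\begin{proof}
Bound one half of each Gaussian by $e^{-\delta/2}$. The remaining sum of absolute values
is $O(\|h\|^C)$. The same argument after Poisson summation gives the bound with
$\delta^*$.
\end{proof}

Let $f$ be regular. Since $\delta(th,x_0)\gg t/\|h\|$ and $\delta^*(th)\gg1/(t\|h\|)$, the
coefficients of $\theta_f$ at $th$ are, for every $R>0$,
\begin{equation}\label{growth1}
O\big(\|h\|^{C_R}\max(t,t^{-1})^{-R}\big).
\end{equation}
Integrating $\theta_f$ over the rays of $\mh$ therefore gives a closed $(n-1)$-form
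$\Eis_f$ on $\mh^1$, of moderate growth.

\subsection{The rational structure}
Keep $f$ regular, and let $\Gamma$ be a group acting $F$-linearly on $U$ and fixing $f$.
The abelian variety $A=U_\infty/L$ is defined over $\Qb$, and so are its endomorphisms,
abelian subvarieties and torsion points.

Fix an integer $\nu$ larger than $\sum\sfa_v$ and $\sum\sfb_v$. Put
$\mr=\bc[\zeta_1,\dots,\zeta_n]/(\zeta)^\nu$ and $\zeta(\lambda)=\sum\zeta_i\bar\lambda_i$.
Let $\ml$ be the sheaf on $A$ of holomorphic $\mr$-valued functions $g$ satisfying
\[
g(z+\lambda)=\chi(\lambda)^{-1}e^{-\zeta(\lambda)}g(z),\qquad\lambda\in L,
\]
and let $\mf=\ml\,dz$ be its tensor product with the canonical bundle. The group $\Gamma$
acts on $\mf$ by substitution in $(z,\zeta)$. Define the jet of a section at $x_0$ by
\[
\mathrm{jet}(g\,dz)=e^{\zeta(x_0)}g(x_0+z)\,dz\ \in\ J:=\big(\mr[z]/(z)^\nu\big)\,dz .
\]
This map is $\Gamma$-equivariant, because $\chi(\gamma x_0-x_0)=f(\gamma x_0)=1$.

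\begin{lemma}\label{lem:model}
The equivariant sheaf $\ml$ has a model over $\Qb$ with the following properties. The
generator $1$ of its fibre at $0$ is rational. The jets of rational sections of $\mf$ lie
in $\Qb[\Omega_iz_i,\Omega_i\zeta_i/\pi]\cdot\Omega_1\cdots\Omega_n\,dz$.
\end{lemma}
\begin{proof}
The sheaf $\ml$ is the Poincar\'e bundle, rigidified along $0\times A^\vee$, restricted to
the product of $A$ with an infinitesimal neighbourhood of a torsion point of $A^\vee$. The
exponential map identifies this neighbourhood with $\operatorname{Spec}\mr$, by sending
$\zeta$ to $\pm\sum\zeta_i\,d\bar z_i\in H^1(A,\mo)=\operatorname{Lie}A^\vee$. This gives
the model. The action of $\Gamma$ is rational by the universal property of the Poincar\'e
bundle.

The class of an ample bundle in $H^0(A,\Omega^1)\otimes H^1(A,\mo)$ is rational. For a
product polarization attached to a $K$-basis of $U$ it equals
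$\pi\sum c_{ij}\,dz_i\wedge d\bar z_j$. Here $(c_{ij})$ is algebraic and invertible, and
$c_{ij}=0$ unless $z_i$ and $z_j$ lie over the same place of $K$. Hence the classes
$(\pi/\Omega_i)d\bar z_i$ are rational, and the $\Omega_i\zeta_i/\pi$ are rational
coordinates on $\mr$. Likewise the $\Omega_iz_i$ are rational formal coordinates at $x_0$.

It remains to show that the formal generator of $\ml$ at $x_0$ with jet $1$ is rational.
We use complex multiplication, as in \cite{bk}. Choose an integer $b>0$ with $bx_0\in L$
and $\chi^b=1$. For nonzero $u\in\mo_F$ with $u\equiv1\bmod b^2$, the substitution
$g(z,\zeta)\mapsto g(uz,\zeta\circ u^{-1})$ is a rational operator, again by the universal
property. It acts on jets by the same substitution. No monomial in $z,\zeta$ other than
$1$ is fixed by all such $u$, so the line spanned by our generator is rational. Finally,
at $\zeta=0$ the map $g\mapsto g^b$ is a rational trivialization of the $b$-th power of the
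line bundle. So the $b$-th power of the value of the generator at $x_0$ is rational, and
therefore the generator is rational.
\end{proof}

\subsection{The algebraicity of periods}

\begin{proposition}\label{prop:compact}
Let $f$ be regular. Suppose $\Gamma$ acts freely and properly on a contractible manifold
$\fX$, and let $\fX\to\mh^1$ be a smooth equivariant map. Then the class of $\Eis_f$ lies
in $\Omega^{\sfa,\sfb}H^{n-1}(\Gamma\backslash\fX,M(\Qb))$.
\end{proposition}
\begin{proof}
On $\mh\times U_\infty$ put $\nabla=d_h+\bar\partial_z$ and
$\Phi=e^{-h(z)}\nabla\ell_1\wedge\dots\wedge\nabla\ell_n$, where $\ell=\ell(h,z)$. Since
$\nabla h(z)=\sum z_i\nabla\ell_i$, we have $\nabla\Phi=0$. The series
\[
\Theta=\sum_{\lambda\in L}\chi(\lambda)e^{\zeta(\lambda)}\Phi(h,z+\lambda)\,dz
\]
is a $\Gamma$-invariant, $\nabla$-closed form on $\mh\times A$ with values in $\mf$. By
Lemma \ref{lem:est}, its integral $\Xi$ over the rays of $\mh$ converges, with all
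derivatives, on $\mh^1\times(A\setminus0)$, and $\nabla\Xi=0$. The smooth singular chains
of $\fX$ form a free $\bz[\Gamma]$-resolution of $\bz$. Integrating $\Xi$ over them gives
a cocycle with values in the Dolbeault complex. So we obtain an analytic class
\[
[\Xi]\in H^{n-1}_\Gamma(A\setminus0,\mf).
\]

\emph{The class $[\Xi]$ is rational.} The sheaf $\mf$ is an iterated extension of copies of
one nontrivial line bundle in $\operatorname{Pic}^0(A)$. Hence $H^*(A,\mf)=0$
\cite[Section 8]{mumford}, and $H^i(A\setminus0,\mf)=H^{i+1}_{\{0\}}(A,\mf)$. The latter
vanishes for $i\ne n-1$. Consequently
\[
H^{n-1}_\Gamma(A\setminus0,\mf)=H^n_{\{0\}}(A,\mf)^\Gamma ,
\]
both algebraically and analytically. The image of $[\Xi]$ on the right can be computed at
one fixed $h$. There the term $\lambda=0$ contributes
\[
\pm(n-1)!\,h(z)^{-n}\sum_i(-1)^{i-1}\ell_i\bigwedge_{j\ne i}\bar\partial\ell_j\ \otimes dz .
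\]
The rest of $\Xi$ is smooth at $0$, as one sees by splitting the ray at $t=1$. The displayed
form is the Bochner--Martinelli kernel. Up to sign it represents the \v Cech class
$dz/(z_1\cdots z_n)$ \cite[Section 5.1]{gh}. This class is unchanged by linear changes of
coordinates, so it is $\Gamma$-invariant and, by Lemma \ref{lem:model}, rational.

Now extend $\mathrm{jet}$ to Dolbeault forms, by discarding the $d\bar z_i$ and taking the
holomorphic part of the Taylor polynomial. This is a map of complexes. It computes the
restriction $H^{n-1}_\Gamma(A\setminus0,\mf)\to H^{n-1}(\Gamma,J)$ to an infinitesimal
neighbourhood of $x_0$, which is compatible with the algebraic restriction map. We have
\[
\mathrm{jet}\,\Theta=\sum_xf(x)\,e^{\zeta(x)-\ell(z)}e^{-h(x)}\,
d\ell_1\wedge\dots\wedge d\ell_n\otimes dz,\qquad \ell=\ell(h,x).
\]
The part of multidegree $(\sfa,\sfb)$ in $(z,\zeta)$ is a $\bq^\times$-multiple of
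$\theta_f$. By Lemma \ref{lem:model}, the rational structure on that part of $J$ is
$\Omega^{\sfa,\sfb}M(\Qb)$.
\end{proof}

Next let $U=W\otimes F^2$ and $\Gamma=\Gamma'\times\Gamma_3$, where $\Gamma'$ acts on $W$
and $\Gamma_3\subset\SL_2(\mo_F)$ is a congruence subgroup. Let $\fX'$ be a contractible
oriented manifold with a free, proper, orientation preserving action of $\Gamma'$, mapping
equivariantly to positive Hermitian forms $h_W=\oplus_vh_{W,v}$ of fixed determinant. Regard
$X$ as the space of forms $h_3=(h_{3,v})$ of determinant one on the planes $F_v^2$, and map
$\fX'\times X$ to $\mh^1$ by $h=h_W\otimes h_3$.

\begin{proposition}\label{prop:cusp}
Let $f$ be strongly regular and fixed by $\Gamma$. For $h_3$ in a Siegel set and every
$R>0$, the coefficients of $\theta_f$ at $t\,h_W\otimes h_3$ are
\begin{equation}\label{growth2}
O\big(\|h_W\|^{C_R}\,\|h_3\|^{-R}\max(t,t^{-1})^{-R}\big).
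\end{equation}
Let $\eta$ be a closed, compactly supported form on $\Gamma'\backslash\fX'$ with values in
the $\SL_2(F_\infty)$-invariant part of $M^*$, whose class in compactly supported
cohomology is rational. Then
\[
\int_{\Gamma\backslash(\fX'\times X)}\eta\wedge\Eis_f\ \in\ \Omega^{\sfa,\sfb}\,\Qb .
\]
\end{proposition}
\begin{proof}
For the lines $e\subset F^2$ choose disjoint horoballs $X^e\subset X$, permuted by
$\Gamma_3$, whose complement is relatively compact modulo $\Gamma_3$. Let
$\Gamma_e\subset\Gamma$ be the stabilizer of $e$, and let $A_e\subset A$ be the image of
$(W\otimes e)_\infty$. For $u\ge1$ let $h^u$ be obtained from $h$ by multiplying $h_3$ by
$u^{-1}$ on $e_\infty$ and by $u$ on its orthogonal complement. This flow commutes with
$\Gamma_e$, and it sweeps out $X^e$ once, starting from its boundary.

For $z\notin A_e$ we have $\delta(h^u,z)\gg u/\|h_W\|$, locally uniformly in $z$ and $h_3$.
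The linear forms $\xi$ in the definition of $\delta^*$ restrict on $(W\otimes e)_\infty$ to
a coset of a lattice. This coset does not contain $0$, by strong regularity. Hence also
$\delta^*(h^u)\gg u/\|h_W\|$. Since $x_0\notin A_e$, Lemma \ref{lem:est} gives
\eqref{growth2}. It also shows that $\Xi$ can be integrated along the flow over
$1\le u<\infty$. With the appropriate sign, this gives a smooth $\Gamma_e$-invariant form
$\Xi_e$ on $\fX'\times X^e\times(A\setminus A_e)$ with $\nabla\Xi_e=\Xi$.

The collection $(\Xi,(\Xi_e))$ defines a class of degree $n-1$ in the mapping fibre of
\[
R\Gamma_\Gamma(A\setminus0,\mf)\longrightarrow
\bigoplus_{e\bmod\Gamma_3}R\Gamma_{\Gamma_e}(A\setminus A_e,\mf).
\]
We represent these complexes by group cochains with values in Godement resolutions, so
that they are functorial for morphisms of ringed spaces.

\emph{The target is acyclic.} Indeed, $A\setminus A_e\to(A/A_e)\setminus0$ is proper, and
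its fibres are translates of $A_e$. On each fibre $\mf$ has no cohomology, since $\chi$ is
nontrivial on $L\cap(W\otimes e)$. So all direct images of $\mf$ vanish, algebraically and
analytically.

The mapping fibre therefore has the same cohomology as $R\Gamma_\Gamma(A\setminus0,\mf)$.
Our class corresponds to $[\Xi]$, and so it is rational. The point $x_0$ lies in every
$A\setminus A_e$. Taking jets there, as before, gives a cohomology class of
$\Gamma\backslash(\fX'\times X)$ \emph{relative to the cusps of $\Gamma_3$} which is
rational after division by $\Omega^{\sfa,\sfb}$. Pair it with $\eta$ by
Poincar\'e--Lefschetz duality. The pairing is the integral of $\eta\wedge\Eis_f$ over the
complement of the horoballs, plus boundary integrals of $\eta$ against the jets of the
$\Xi_e$. By the definition of $\Xi_e$, these boundary integrals are the integrals of
$\eta\wedge\Eis_f$ over the horoballs.
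\end{proof}

\begin{lemma}\label{lem:smooth}
For every $f\in\ms(U)$ there are prime elements $\varpi_1,\varpi_2\in\mo_F$ such that
$(1-[\varpi_1])(1-\Nm(\varpi_2)^N[\varpi_2])f$ is a $\Qb$-linear combination of regular
functions.
\end{lemma}
\begin{proof}
Outside a finite set $S$, the function $f$ is a product of characteristic functions of
lattices $L_v$. Take generators $\varpi_1,\varpi_2$ of distinct primes outside $S$, so close
to $1$ at $S$ that they fix the component $f_S$. The first operator replaces $1_{L_v}$ by a
sum over the nonzero cosets of $\varpi_1L_v$. The second replaces $1_{L_v}$ by minus the sum
of the nontrivial characters of $L_v/\varpi_2L_v$.
\end{proof}

The case $N=1$ recovers a special case of the theorem of \cite{ks}, in our normalization.

\begin{lemma}\label{lem:hecke}
If $w<-2$ and $f\in\ms(F)$, then $\sum_{x\in F^\times/\me}f(x)x^\kappa\in\Omega(\kappa)\Qb$.
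\end{lemma}
\begin{proof}
By Lemma \ref{lem:smooth} and \eqref{size} we may assume that $f$ is regular. Take
$\sfa_v=\alpha_v-1$, $\sfb_v=\beta_v$, $\Gamma=\me$, and let $\fX$ consist of the forms
$\sum t_vz_v\bar z_v$ with $\prod t_v=1$. The integral of
$\ell^{\alpha_v-1}e^{-\ell x_v}d\ell$ over the ray $\ell=t_v\bar x_v$ is
$\Gamma(\alpha_v)x_v^{-\alpha_v}$. So the sum is a $\bq^\times$-multiple of the integral of
$\Eis_f$ over the compact manifold $\me\backslash\fX$, and Proposition \ref{prop:compact}
applies.
\end{proof}

\section{The toric period on $\PGL_2$-representations}\label{sec:pgl}

Let $G=\PGL_2$, with diagonal torus $T$. It acts by conjugation on the space $V$ of
$2\times2$ matrices of trace zero, preserving $q(x)=-\det x$ and $(x,x')=\frac12\Tr(xx')$.
We identify $V^*$ with $V$ by this pairing, and put $e_0=\diag(1,-1)$.

The group $\SL_2\times\SL_2$ acts on the space $W$ of all $2\times2$ matrices by
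$g_1\mathsf wg_2^{-1}$. With $\iota$ denoting the adjugate, the map
\[
\mathsf w_1\wedge\mathsf w_2\longmapsto
\big(\mathsf w_1\mathsf w_2^\iota-\mathsf w_2\mathsf w_1^\iota,\
\mathsf w_2^\iota\mathsf w_1-\mathsf w_1^\iota\mathsf w_2\big)
\]
is an equivariant isomorphism $\wedge^2W\to V\oplus V$. It sends $E_{11}\wedge E_{22}$ to
$(e_0,e_0)$ and $E_{12}\wedge E_{21}$ to $(-e_0,e_0)$. The Pl\"ucker quadric becomes
$q(x_1)=q(x_2)$.

We treat two cases together, indexed by the number $k$ of cusp forms.
\begin{itemize}
\item For $k=1$, put $U=V$ and $c(x)=x$.
\item For $k=2$, put $U=W\otimes F^2=W^2$ and
$c(\mathsf w_1,\mathsf w_2)=\mathsf w_1\wedge\mathsf w_2\in V^2$.
\end{itemize}
In both cases $\GL_k$ acts on $U$ and multiplies $c$ by the determinant. The nonzero values
of $c$ form the set
\[
\mc=\{(x_1,\dots,x_k)\in V^k\setminus0:\ q(x_1)=\dots=q(x_k)\},
\]
and $\SL_k$ acts simply transitively on each fibre above $\mc$. Fix weights
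$m_1,\dots,m_k$ and assume
\begin{equation}\label{crit}
\alpha_v=\sum_im_{i,v}+2j_v+k+2,\qquad\beta_v=\sum_im_{i,v}+2j'_v,
\qquad j_v,j_v'\in\bz_{\ge0}.
\end{equation}

\subsection{Local theory}
Here we work over $F_v=\bc$ and drop $v$ from the notation.

\subsubsection{Cohomological representations}
Let $[x]$ be the harmonic projection of $x^m\in\Sym^mV$. The vectors
$[x]\otimes\overline{[x']}$ span a representation
$E_m\cong\Sym^{2m}\otimes\overline{\Sym^{2m}}$. It has a rational structure, an invariant
bilinear form $(\,,\,)$, and a $T$-fixed vector $\varepsilon=[e_0]\otimes\overline{[e_0]}$.

Let $\Pi_m$ be the generic unitary representation of $G(\bc)$ that is cohomological for
$E_m$. Its first relative Lie algebra cohomology with coefficients in $E_m$ is a line,
spanned by a cocycle $\omega$. The continuous $T$-invariant functionals on the smooth
vectors of $\Pi_m$ also form a line, spanned by some $\lambda$. The functional
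$\lambda\otimes(\cdot,\varepsilon)$ does not vanish on $\omega(\diag(1,0))$. For these facts
see \cite{sun}, in the case $\GL_2(\bc)\times\GL_1(\bc)$, and also \cite{hida}. We normalize
$\lambda$ by
\begin{equation}\label{nonvan}
\big(\lambda\otimes(\cdot,\varepsilon)\big)\,\omega(\diag(1,0))=1 .
\end{equation}
On $T(\bc)=\br_{>0}\times S^1$ we use $dt/t$ times the probability measure.

\subsubsection{The kernel}
Identify $X$ with the $G(\bc)$-orbit of the form $h_0(x)=(x^\dagger,x)$ on $V$, where
$\dagger$ is the conjugate transpose. For $h=gh_0$ we have $\ell(h,x)=g(g^{-1}x)^\dagger$, so
$q(\ell(h,x))=\overline{q(x)}$.

Let $\bd\subset X$ be the geodesic plane through $h_0$ perpendicular to the geodesic $Th_0$.
Its points are $gh_0$, with $g$ the exponential of a Hermitian matrix with zero diagonal. For
such $g$ we have $\ell(gh_0,e_0)=g^2e_0$. Hence $h\mapsto\mathsf n=\ell(h,e_0)$ is a
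diffeomorphism from $\bd$ onto the hyperboloid of matrices
\[
\mathsf n=\begin{pmatrix}u&b\\-\bar b&-u\end{pmatrix},\qquad
u\ge1,\quad b=e^{i\vartheta}\sqrt{u^2-1}.
\]
The average of $[\mathsf n]$ over $\vartheta$ is $P_m(u)[e_0]$, where $P_m$ is the Legendre
polynomial. Put
\[
K_m(t)=\int_1^\infty P_m(u)e^{-tu}du=e^{-t}\sum_{i=0}^mP_m^{(i)}(1)\,t^{-i-1}.
\]
The coefficients $P_m^{(i)}(1)$ lie in $\bq_{>0}$.

Let $\mh_k$ be the cone of positive Hermitian $k\times k$ matrices. To a point of
$X^k\times\mh_k$ with last coordinate $h_3$ we attach $t=\det h_3$ and a form $h$ on $U$.
For $k=1$ it is $h=th_1$. For $k=2$ it is $h=h_W\otimes h_3$, where $h_W$ is the translate of
$\Tr(\mathsf w\mathsf w^\dagger)$ corresponding to $(h_1,h_2)$. The images of
$E_{11}\wedge E_{22}$ and $E_{12}\wedge E_{21}$ show that $\wedge^2h_W=\frac12(h_1\oplus h_2)$.

Let $c(x)=(x_1,\dots,x_k)$ and $\ell=\ell(h,x)$. Define $(\xi_1,\dots,\xi_k)\in V^k$ to be
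$\ell$ if $k=1$. If $k=2$, let it be the wedge product of the two components of
$\ell\in(W^*)^2$. Then $\xi_i=\frac tk\,\ell(h_i,x_i)$. Put $E=\otimes_iE_{m_i}$, and write
$\varepsilon\in E$ also for the tensor product of the fixed vectors. Consider the $E$-valued
form
\begin{equation}\label{kernel}
\phi_x=q(\xi_1)^j\,\overline{q(x_1)}^{\,j'}\,
\bigotimes_i\big([\xi_i]\otimes\overline{[x_i]}\big)\;
e^{-h(x)}\,d\ell_1\wedge\dots\wedge d\ell_N
\end{equation}
on $X^k\times\mh_k$. It is the image of $\Phi_x$ under a rational linear map $M\to E$ that is
equivariant for $\SL_2^k\times\SL_k$. The degrees are given by $N+\sfa=k\alpha$ and
$\sfb=k\beta$. For $c=c(x)\ne0$ and $\re s$ large define the $2k$-form
\[
\Psi_c(s)=\int_{\mh_k}t^s\phi_x
\]
on $X^k$. It depends only on $c$, and it is equivariant under $G(\bc)^k$.

\begin{lemma}\label{lem:local}
Let $\re s$ be large.\\
\emph{(i)} We have $\Psi_{yc}=y^{-\alpha}\bar y^{\beta}(y\bar y)^{-s}\Psi_c$. In the invariant
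metrics, $|\Psi_c|$ and $\int_{\mh_k}|t^s\phi_x|$ are
$O\big((\sum_ih_i(x_i))^{w/2-\re s}\big)$.\\
\emph{(ii)} If $q(x_1)\neq0$, then $\Psi_c$ is closed.\\
\emph{(iii)} We have $\int_{\bd^k}\Psi_{(e_0,\dots,e_0)}=\gamma(s)\varepsilon$, where $\gamma$ is
meromorphic on $\bc$, regular at $0$, and $\gamma(0)\in\pi^{2k-1}\Qb^\times$.
\end{lemma}
\begin{proof}
(i) Translate $x$ by an element of $\GL_k(\bc)$ of determinant $y$, and change variables in
$\mh_k$. By equivariance it suffices to check the bound at the base point of $X^k$. There it
follows from continuity and homogeneity in $c$.

(ii) Since $k^2q(\xi_1)=t^2\,\overline{q(x_1)}$, the function $t^s$ is locally a holomorphic
function of $\ell$. So $t^s\phi_x$ is closed. For large $\re s$, integration over $\mh_k$
produces no boundary terms.

(iii) We write $\sim$ for equality up to a constant in $\Qb^\times$. For $k=1$ we have
$\ell=t\mathsf n$, $h(e_0)=tu$ and $d\ell_1d\ell_2d\ell_3\sim t^2\,dt\,du\,d\vartheta$. Hence
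\[
\gamma(s)\sim\pi\int_0^\infty t^{\alpha+s-1}K_{m_1}(t)\,dt .
\]

For $k=2$ take $x=(E_{11},E_{22})$. Write $\ell$ as a $2\times4$ matrix in the basis
$E_{11},E_{22},E_{12},E_{21}$, and factor it as $\ell=B\,(1\,|\,Z)$. Then $B=h_3\mathsf G$,
where $\mathsf G$ is the Gram matrix of $x$ for $h_W$, and $Z$ does not depend on $h_3$. Also
$h(x)=\Tr B$, $t=\det B/\det\mathsf G$ and $d\ell_1\cdots d\ell_8=\pm(\det B)^2\,dB\wedge dZ$.
The polynomial in \eqref{kernel} has degree $\alpha-4$ in $(\xi_1,\xi_2)$, and so it
contributes $(\det B)^{\alpha-4}$ times its value at $(1\,|\,Z)$. Conjugation by
$\mathsf G^{1/2}$ carries $B$ to a positive Hermitian matrix. The integral over $\mh_2$ thus
gives the factor
\[
\int_{\mh_2}(\det B)^{\alpha+s-2}e^{-\Tr B}\,dB\sim\pi\,\Gamma(\alpha+s)\Gamma(\alpha+s-1).
\]

On $\bd^2$ put $S=u_1+u_2$. Then $\det\mathsf G=S/2$, and the wedge product of the rows of
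$(1\,|\,Z)$ is $(\mathsf n_1,\mathsf n_2)/S$. The entries of $Z$ are rational linear
coordinates on its component in $e_0^\perp\oplus e_0^\perp$. With $\varrho_i=(u_i^2-1)/S^2$ we
get
\[
dZ\sim d\varrho_1\,d\vartheta_1\,d\varrho_2\,d\vartheta_2,\qquad
\frac{\partial(\varrho_1,\varrho_2)}{\partial(u_1,u_2)}
=\frac{4(u_1u_2+1)^2-4(u_1^2-1)(u_2^2-1)}{S^6}=\frac4{S^4}.
\]
Therefore
\begin{align*}
\gamma(s)&\sim2^s\pi^3\,\Gamma(\alpha+s)\Gamma(\alpha+s-1)
\int_1^\infty\!\!\int_1^\infty\frac{P_{m_1}(u_1)P_{m_2}(u_2)}{S^{\alpha+s}}\,du_1du_2\\
&=2^s\pi^3\,\Gamma(\alpha+s-1)\int_0^\infty t^{\alpha+s-1}K_{m_1}(t)K_{m_2}(t)\,dt .
\end{align*}

In both cases \eqref{crit} shows that $t^{\alpha-1}\prod_iK_{m_i}(t)$ is $e^{-kt}$ times a
nonzero polynomial with coefficients in $\bq_{\ge0}$. So the last integral is a finite sum of
Gamma functions, and its value at $s=0$ lies in $\bq_{>0}$.
\end{proof}

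\subsection{Global theory}
From now on $E_m$, $\varepsilon$, $\omega$, $\lambda$, $\phi_x$, $\Psi_c$, $\bd$, $\mh_k$, $t$
and $\gamma(s)$ denote products over $v|\infty$. In particular
\begin{equation}\label{consts}
\gamma(0)\in\pi^{(2k-1)r}\Qb^\times,\qquad\Omega^{\sfa,\sfb}=\Omega(\kappa)^k .
\end{equation}

Let $\Gamma\subset\SL_2(\mo_F)$ be a congruence subgroup. By \cite[Section 5]{borel}, the
compactly supported $E_m$-valued forms on $\Gamma\backslash X$ and the rapidly decreasing ones
have the same cohomology. By a \emph{rational cusp form of weight $m$} we mean a closed,
rapidly decreasing, $E_m$-valued $r$-form $\eta$ on $\Gamma\backslash X$, with vanishing
constant terms, whose class lies in $H^r_c(\Gamma\backslash X,E_m(\Qb))$.

Let $x\in V$ and $y\in\my$ satisfy $q(x)=y^2$. Choose $g\in G(F_\infty)$ with $x=g(ye_0)$. The
flat $gT(F_\infty)h_0$ is oriented by $g$. Its quotient $C_{x,y}$ by the stabilizer $\Gamma_x$
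is compact if $y^2$ is not a square in $F$, and in any case it maps properly to
$\Gamma\backslash X$. The vector $g\varepsilon=\otimes_v[x/y]\otimes\overline{[x/y]}$ is
rational. Hence
\[
p_\eta(x,y)=\int_{C_{x,y}}(\eta,g\varepsilon)\in\Qb .
\]
This period is odd in each $y_v$, and $p_\eta(ux,uy)=p_\eta(x,y)$ for $u\in F^\times$.

\begin{definition}
A function on $\my$ is \emph{geometric of weight $m$} if it is a finite sum of functions
\[
y\longmapsto\sum_{x\in\Gamma\backslash V,\ q(x)=y^2}f(x)\,p_\eta(x,y),
\]
where $\eta$ is a rational cusp form of weight $m$ for $\Gamma$, and $f\in\ms(V)$ is fixed by
$\Gamma$.
\end{definition}

The inner sum is finite by reduction theory, so geometric functions have algebraic values.
They are stable under complex conjugation. To see this, apply to $\eta$ the antilinear
involution of $E_m$ that exchanges the two factors.

\begin{lemma}\label{lem:rational}
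Let $\Pi$ be a cuspidal representation of $G(\ba)$ of weight $m$. Then $\Pi_f$ is spanned by
vectors $\mathbf u$ with the following property. For each $g_f\in G(\ba_f)$ there is a rational
cusp form $\eta$ such that, for $x,y,g$ as above and $\mathbf v\in\Pi_\infty$,
\[
\int_{\Gamma_x\backslash gT(F_\infty)g^{-1}}(\mathbf v\otimes\mathbf u)(t'gg_f)\,dt'
=p_\eta(x,y)\,\lambda(\mathbf v).
\]
\end{lemma}
\begin{proof}
At a fixed neat level, $\mathbf u\mapsto\omega\otimes\mathbf u$ embeds the invariants of
$\Pi_f$ in the compactly supported cohomology of the adelic locally symmetric space. By
\cite{harder} and strong multiplicity one, the image is a full generalized eigenspace of the
unramified Hecke operators. These operators are rational, so the image is spanned by rational
classes. For such a $\mathbf u$, let $\eta$ be the restriction of $\omega\otimes\mathbf u$ to the
component of $g_f$, pulled back to a small enough $\Gamma$.

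The integral is a continuous $T(F_\infty)$-invariant functional of $\mathbf v$, and hence a
multiple of $\lambda$. Applying it to $\omega$ and using \eqref{nonvan} shows that the multiple
is $p_\eta(x,y)$.
\end{proof}

The next lemma is a Thom lemma in the manner of Kudla and Millson \cite{km}. Let $\eta_i$ be a
rational cusp form of weight $m_i$ for $\Gamma_i$, and put $\eta=\eta_1\wedge\dots\wedge\eta_k$
on $X^k$.

\begin{lemma}\label{lem:thom}
Let $c=(x_1,\dots,x_k)\in\mc$ with $q(x_i)=y^2\ne0$, and let $\Gamma_c=\prod_i\Gamma_{i,x_i}$.
For $\re s$ larger than a bound independent of $c$,
\[
\int_{\Gamma_c\backslash X^k}\big(\eta,\Psi_c(s)\big)
=\pm\gamma(s)\,y^\kappa|y|_\infty^{-s}\prod_ip_{\eta_i}(x_i,y).
\]
The sign depends only on the orientation conventions.
\end{lemma}
\begin{proof}
Let $\mathrm{pr}$ be the nearest point projection of $\Gamma_c\backslash X^k$ onto
$C=\prod_iC_{x_i,y}$, and let $\rho$ be the distance from $C$. Contraction along the normal
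geodesics gives $\eta=\mathrm{pr}^*(\eta|_C)+d\eta'$.

The form $\eta$ decays at least exponentially with the distance from a base point of
$\prod_i\Gamma_i\backslash X$. That distance grows linearly along the non-compact directions of
$C$, if there are any. So $\eta$, $\eta'$ and $d\eta'$ are bounded by $e^{R\rho}$ times an
integrable function on $C$, with $R$ depending only on $F$ and the weights.

We have $h_{i,v}(x_i)=y_v\bar y_v\cosh2\rho_{i,v}$, where $\rho_{i,v}$ is the distance from the
corresponding geodesic. By Lemma \ref{lem:local}(i), the decay of $\Psi_c$ in $\rho$ therefore
beats both $e^{R\rho}$ and the growth of volume when $\re s$ is large. As $\Psi_c$ is closed,
Stokes' theorem on a complete manifold gives $\int(d\eta',\Psi_c)=0$.

The fibres of $\mathrm{pr}$ are translates of $\bd^k$. By Lemma \ref{lem:local}(i) and (iii),
the integral of $\Psi_c$ over each fibre is
$\gamma(s)y^\kappa|y|_\infty^{-s}\otimes_ig_i\varepsilon$, where $x_i=g_i(ye_0)$. Integrating
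this against $\eta|_C$ proves the lemma.
\end{proof}

\section{The Whittaker period on $\Mp$-representations}

We recall from \cite{wald80,wald91} the facts we need; see also \cite[Section 3.2]{qiu}. Let
$\omega_\psi$ be the Weil representation of $\Mp(\ba)\times G(\ba)$ on the Bruhat--Schwartz
functions on $V(\ba)$. At infinity,
$\omega_\psi(\underline y)\phi(x)=|y|_\infty^{3/2}\phi(yx)$.

Suppose $\ell_\psi\ne0$ on $\sigma$. Then the $\psi$-theta lift $\Pi$ of $\sigma$ is irreducible
and cuspidal, and $\sigma$ is spanned by the forms
\begin{equation}\label{lift}
\varphi(\tilde g)=\int_{G(F)\backslash G(\ba)}(\mathbf v\otimes\mathbf u)(g)
\sum_{x\in V}\omega_\psi(\tilde g)(\phi_\infty\otimes\phi_f)(g^{-1}x)\,dg,
\qquad\mathbf v\otimes\mathbf u\in\Pi .
\end{equation}
The period $\ell_{\psi_d}$ is nonzero on $\sigma$ exactly when every $\sigma_v$ has a
$\psi_d$-Whittaker functional and $L(\frac12,\Pi\otimes\chi_d)\neq0$. In that case the
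$\psi_d$-theta lift of $\sigma$ is $\Pi\otimes\chi_d$.

\begin{proposition}\label{prop:geom}
Let $\sigma$ have weight $m$, and suppose $\ell_\psi\ne0$ on $\sigma$. Then $\sigma_f$ is
spanned by arithmetic vectors, and $a_\varphi$ is geometric of weight $m$ for every arithmetic
$\varphi$.
\end{proposition}
\begin{proof}
In \eqref{lift} we may take $\phi_f\in\ms(V)$ and $\mathbf u$ as in Lemma \ref{lem:rational}.
The $\psi_{y^2}$-Whittaker function of $\varphi$ is obtained by keeping only the terms with
$q(x)=y^2$. Decompose $G(F)\backslash G(\ba)$, modulo a small open compact subgroup, into
finitely many quotients of $G(F_\infty)$, and unfold the sum on each of them. By Lemma
\ref{lem:rational} there is a geometric function $a$ such that the Whittaker function at
$\tilde g\in\SL_2(F_\infty)$ is
\[
a(y)\,|y|_\infty^{-3/2}\,\mathsf W(\underline y\,\tilde g),\qquad
\mathsf W(\tilde g)=\int_{T(F_\infty)\backslash G(F_\infty)}
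\lambda(g\mathbf v)\,\omega_\psi(\tilde g)\phi_\infty(g^{-1}e_0)\,dg ,
\]
for a suitable invariant measure independent of $y$.

Write $\varphi=\sum_j\varphi_{\infty,j}\otimes\varphi_j$ with the $\varphi_{\infty,j}$ linearly
independent. Comparison with \eqref{coef} gives
\[
\sum_ja_{\varphi_j}(y)\,\ell_\infty\big(\sigma_\infty(\tilde g)\varphi_{\infty,j}\big)
=a(y)\,\mathsf W(\tilde g)
\]
for all $y$ and $\tilde g$. The functions of $\tilde g$ on the left are linearly independent,
so each $a_{\varphi_j}$ is a constant multiple of $a$. The vectors $\varphi_j$ obtained in this
way span $\sigma_f$. After rescaling, their coefficients are geometric, and in particular they
are arithmetic.

An arbitrary arithmetic $\varphi$ therefore has $a_\varphi=\sum c_ia_i$, with $c_i\in\bc$ and
$a_i$ geometric. Applying a $\Qb$-linear projection $\bc\to\Qb$ to this identity, we may take
$c_i\in\Qb$.
\end{proof}

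\begin{lemma}\label{lem:wald}
Suppose $\ell_\psi\neq0$ on $\sigma$. There is a constant $C\ne0$ such that
$|a_\varphi(y)|^2=C\,\Lambda_\varphi(y^2)$ for all $\varphi\in\sigma_f$ and $y\in\my$.
\end{lemma}
\begin{proof}
Put $d=y^2$. If $\ell_{\psi_d}=0$ on $\sigma$, both sides vanish by the criterion above.
Otherwise the main theorem of \cite{qiu} applies to $\psi_d$. It says that
$\ell_{\psi_d}\otimes\overline{\ell_{\psi_d}}$ equals
\[
\frac{L(\frac12,\Pi\otimes\chi_d)\,\zeta_F(2)}{2\,L(1,\Pi,\mathrm{ad})}
\]
times the product, over all places, of the normalized local integrals that appear in
$\Lambda_\varphi(d)$. At the infinite places the $L$-factors do not depend on $d$. There the
product of the integrals is a constant, independent of $d$, times
$|y|_\infty^{-2}|\ell_\infty(\sigma_\infty(\underline y)\varphi_\infty)|^2$. Compare with
\eqref{coef} and use $|y|_\infty=\Nm(d)^{1/2}$. The constant $C$ is nonzero because
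$\ell_\psi\ne0$.
\end{proof}

\section{The Transfer of Dirichlet series}

We keep the assumption \eqref{crit} and the rational cusp forms $\eta_1,\dots,\eta_k$. Let
$\ff$ be a function on $\mc$ that is polynomially bounded, supported in a lattice, and fixed by
$\prod_i\Gamma_i\times\me$. Put
\[
\md(\ff,s)=\frac1{I}\sum_{y\in\my/\me}y^\kappa|y|_\infty^{-s}
\sum_{\substack{x_i\in\Gamma_i\backslash V\\ q(x_i)=y^2}}
\ff(x_1,\dots,x_k)\prod_ip_{\eta_i}(x_i,y),
\]
where $I=[\mo_F^\times:\me]\prod_i[\SL_2(\mo_F):\Gamma_i]$. This is unchanged when the groups are
made smaller. It converges absolutely for large $\re s$. Indeed, by Lemmas \ref{lem:thom} and
\ref{lem:local}(i), it is majorized by the integral of $|\eta|$ against an Epstein zeta function,
which has moderate growth. For $u\in F^\times$ we have
\begin{equation}\label{scale}
\md([u]\ff,s)=u^\kappa\,\Nm(u)^{-s}\,\md(\ff,s).
\end{equation}

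For $f\in\ms(U)$ define a function on $\mc$ by $f_*(c(x))=\int_{\SL_k(\ba_f)}f(gx)\,dg$, where
$\SL_k(\widehat\mo_F)$ has volume $1$. For $k=1$ this is $f$ itself.

\begin{lemma}\label{lem:unfold}
Let $f$ be regular if $k=1$ and strongly regular if $k=2$. Then $\md(f_*,s)$ is meromorphic on
$\bc$ and regular at $0$, and $\md(f_*,0)\in\pi^{-(2k-1)r}\,\Omega(\kappa)^k\,\Qb$.
\end{lemma}
\begin{proof}
Let $\Gamma_3$ be trivial if $k=1$, and a congruence subgroup of $\SL_2(\mo_F)$ if $k=2$. Let
$\me$ act on $U$ by scalars. Make the groups so small that
$\Gamma=\prod_{i\le k}\Gamma_i\times\me\times\Gamma_3$ fixes $f$ and $\kappa$ is trivial on $\me$.
The map $M\to E$ in \eqref{kernel} is then $\Gamma$-equivariant. Consider
\[
Z(s)=\int_{\Gamma\backslash(X^k\times\mh_k)}\Big(\eta,\ t^s\sum_{x\in U}f(x)\phi_x\Big).
\]
By \eqref{growth1}, \eqref{growth2} and the rapid decay of $\eta$, this is an entire function.

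\emph{Step 1.} Put $\fX'=X^k\times\{(t_v):\prod t_v=1\}$. The quotient of the second factor by
$\me$ is compact. Integrating first over the rays shows that $Z(0)$ is, up to sign, the integral
of $\eta\wedge\Eis_f$ over $\Gamma\backslash\fX'$ if $k=1$, and over
$\Gamma\backslash(\fX'\times X)$ if $k=2$. By the same growth estimates and Stokes' theorem, we
may replace each $\eta_i$ by a compactly supported form in its class. Proposition
\ref{prop:compact} (for $k=1$), Proposition \ref{prop:cusp} (for $k=2$) and \eqref{consts} then
give
\[
Z(0)\in\Omega(\kappa)^k\,\Qb .
\]

\emph{Step 2.} Let $\re s$ be large. The function $f$ vanishes where $c(x)=0$. Lemma
\ref{lem:local}(i) justifies integration term by term. By strong approximation, the sum of $f$
over the $\Gamma_3$-orbits in the fibre above $c$ is $[\SL_k(\mo_F):\Gamma_3]\,f_*(c)$. So,
after integrating over $\mh_k$, we find that $Z(s)$ is a $\bq^\times$-multiple of the sum over the
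orbits of $c\in\mc$ of $f_*(c)$ times the integral of $(\eta,\Psi_c)$ over the quotient of $X^k$
by the stabilizer of $c$.

Suppose $q(x_1)=0$. Then some $x_i$ is a nonzero isotropic vector. The form $\Psi_c$ is
equivariant under the unipotent subgroup of the $i$-th factor that fixes $x_i$. The constant term
of $\eta_i$ along this subgroup is zero, so the orbit contributes nothing.

Suppose $q(x_1)\neq0$. Since $\me$ is torsion free, the stabilizer of $c$ is $\Gamma_c$, and Lemma
\ref{lem:thom} applies.

Altogether $Z(s)$ is a $\bq^\times$-multiple of $\gamma(s)\md(f_*,s)$. The lemma follows from Step 1
and \eqref{consts}.
\end{proof}

\begin{proposition}\label{prop:one}
Let $k=1$ and let $a$ be geometric of weight $m_1$. Then $D(a,\kappa,s)$ is meromorphic and regular
at $0$, and $D(a,\kappa,0)\in\pi^{-r}\Omega(\kappa)\Qb$.
\end{proposition}
\begin{proof}
It suffices to treat $\md(f,s)$ for $f\in\ms(V)$. By \eqref{scale}, the operator in Lemma
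\ref{lem:smooth} multiplies it by
\[
\big(1-\varpi_1^\kappa\Nm(\varpi_1)^{-s}\big)\big(1-\varpi_2^\kappa\Nm(\varpi_2)^{3-s}\big).
\]
As $w$ is odd, \eqref{size} shows that this factor takes a value in $\Qb^\times$ at $s=0$. Now apply
Lemma \ref{lem:unfold}.
\end{proof}

For $k=2$ we need a different smoothing.

\begin{lemma}\label{lem:cubes}
Let $k=2$ and $w<-8$. The conclusion of Lemma \ref{lem:unfold} holds for every $f\in\ms(U)$.
\end{lemma}
\begin{proof}
Outside a finite set $S$, the function $f$ is the product of the characteristic functions of
$L_v=W(\mo_v)^2$. Let $v\notin S$ have residue field of size $Q$ and uniformizer $\varpi$. Let
$f_v'$ be the characteristic function of the pairs in $L_v$ that are linearly independent modulo
$\varpi$. Then
\[
f'_v=1_{L_v}-\sum_{e}1_{W(\mo_v)\otimes e}+Q\,1_{\varpi L_v},
\]
where $e$ runs over the $Q+1$ sublattices of index $Q$ in $\mo_v^2$. Translating a function by
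$g\in\GL_2(F_v)$ dilates its push-forward by $\det g$. Hence
\[
(f_v')_*=(1-[\varpi])(1-Q[\varpi])(1_{L_v})_* .
\]
Let $f_v''$ be the Fourier transform of $f_v'$ for the coordinatewise pairing, normalized so that
$1_{L_v}$ is its own transform. Each $W(\mo_v)\otimes e$ has index $Q^4$ in $L_v$, so
\[
(f_v'')_*=(1-Q^{-4}[\varpi^{-1}])(1-Q^{-3}[\varpi^{-1}])(1_{L_v})_* .
\]

Choose two principal primes $v_1,v_2\notin S$ whose generators are sufficiently close to $1$ at $S$.
Replace the components of $f$ there by $f'_{v_1}$ and $f''_{v_2}$. The function $f'_{v_1}$ is a sum
over cosets of $\varpi L_{v_1}$, none of which meets a subspace $W\otimes(\text{line})$. The function
$f''_{v_2}$ is a combination of characters of $\varpi^{-1}L_{v_2}$, each of which is nontrivial on the
intersection of that lattice with every such subspace. So the new function is a $\Qb$-linear
combination of strongly regular functions.

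By \eqref{scale}, the replacement multiplies $\md(f_*,s)$ by four factors, which are algebraic at $s=0$.
By \eqref{size} they are nonzero there unless $w/2\in\{0,-1,-3,-4\}$.
\end{proof}

\begin{proposition}\label{prop:two}
Let $k=2$ and $w<-8$, and let $a_i$ be geometric of weight $m_i$. Then $D(a_1a_2,\kappa,s)$ is
meromorphic and regular at $0$, and $D(a_1a_2,\kappa,0)\in\pi^{-2r}\Omega(\kappa)\Qb$.
\end{proposition}
\begin{proof}
It suffices to treat $\md(\ff,s)$, where $\ff$ is the restriction to $\mc$ of $f_1\otimes f_2$ with
$f_i\in\ms(V)$.

\emph{Step 1.} We compare $\ff$ with a push-forward. At a finite place $v$, keep the notation of Lemma
\ref{lem:cubes} and put $L'_v=\wedge^2W(\mo_v)$. This lattice equals $V(\mo_v)^2$ when $v\nmid2$. A lattice
of rank two has $1+Q+\dots+Q^i$ sublattices of index $Q^i$. Hence, on $\mc(F_v)$,
\[
(1_{L_v})_*=\sum_{i\ge0}Q^i\,[\varpi^i]1_{L_v'},\qquad 1_{L'_v}=(1-Q[\varpi])(1_{L_v})_* .
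\]
In particular $1_{L'_v}$ is a push-forward. So is every locally constant function with compact support on
$\mc(F_v)$, because $c$ has local sections. These functions span the restrictions to $\mc(F_v)$ of all
Bruhat--Schwartz functions on $V(F_v)^2$.

It follows that there are a finite set $S$ and an $f\in\ms(U)$ with $f_*=\sum_\fa\Nm(\fa)[\fa]\ff$. Here
$\fa$ runs over the integral ideals prime to $S$, and $[\fa]$ is dilation by a finite idele that generates
$\fa$ and is trivial at $S$. M\"obius inversion gives
\begin{equation}\label{mobius}
\ff=\sum_\fa\mu(\fa)\,\Nm(\fa)\,[\fa]f_* .
\end{equation}
Each $[\fa]f_*$ is again the push-forward of an element of $\ms(U)$.

\emph{Step 2.} Enlarging $S$ beforehand if necessary, choose a modulus $\fn$ with support $S$ such that the
scalars congruent to $1$ modulo $\fn$ fix $\ff_S$, and $\kappa$ is trivial on the units congruent to $1$
modulo $\fn$. Let $\chi$ run over the finitely many algebraic Hecke characters modulo $\fn$ with
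$\chi((u))=u^\kappa$ for $u\equiv1\bmod\fn$. For any one of them, \eqref{scale} shows that
$\chi(\fa)^{-1}\Nm(\fa)^s\md([\fa]f_*,s)$ depends only on the ray class of $\fa$. Fourier expansion on the
ray class group gives
\[
\md([\fa]f_*,s)=\sum_\chi\chi(\fa)\,\Nm(\fa)^{-s}\,\md_\chi(s).
\]
By Lemma \ref{lem:cubes}, each $\md_\chi$ is meromorphic and regular at $0$, with
$\md_\chi(0)\in\pi^{-3r}\Omega(\kappa)^2\Qb$. Inserting this in \eqref{mobius} yields
\[
\md(\ff,s)=\sum_\chi\frac{\md_\chi(s)}{L^S(\chi,s-1)},\qquad
L^S(\chi,s)=\sum_\fa\chi(\fa)\Nm(\fa)^{-s}.
\]

\emph{Step 3.} Since $w<-4$, the Euler product for $L^S(\chi,-1)$ converges absolutely, and so this value is
nonzero. Split its series into ray classes. Each part is of the form treated in Lemma \ref{lem:hecke}, for the
critical type with exponents $-(\alpha_v-1)$ and $\beta_v+1$. Therefore
$L^S(\chi,-1)\in\pi^{-r}\Omega(\kappa)\Qb^\times$, and $\md(\ff,0)\in\pi^{-2r}\Omega(\kappa)\Qb$.
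\end{proof}

\begin{theorem}
Let $k\in\{1,2\}$, let $\sigma_i$ have weight $m_i$ for $i\le k$, and let $\kappa$ be critical and satisfy
\eqref{crit}. If $k=2$, assume $w<-8$. Then each $\sigma_{i,f}$ is spanned by arithmetic vectors, and for
arithmetic $\varphi_i\in\sigma_{i,f}$,
\[
D(a_{\varphi_1}\cdots a_{\varphi_k},\kappa,0)\in\pi^{-kr}\,\Omega(\kappa)\,\Qb .
\]
\end{theorem}
\begin{proof}
Let $y_0\in\my$. If we replace $\psi$ by $\psi_{y_0^2}$ and $\ell_\infty$ by
$\ell_\infty\circ\sigma_\infty(\underline{y_0})$, then $a_\varphi(y)$ becomes
$|y_0|_\infty^{-3/2}a_\varphi(y_0y)$. The numbers $|y_0|_\infty$ and $y_0^\kappa$ are algebraic, so the
assertions are unaffected. Every cuspidal $\sigma$ has some nonzero Whittaker period, so Proposition
\ref{prop:geom} gives the first assertion.

If the product $a_{\varphi_1}\cdots a_{\varphi_k}$ is identically zero, there is nothing more to prove.
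Otherwise choose $y_0$ where it is nonzero. After the replacement, $\ell_\psi$ is nonzero on every $\sigma_i$.
The functions $a_{\varphi_i}$ are then geometric by Proposition \ref{prop:geom}, and Propositions
\ref{prop:one} and \ref{prop:two} apply.
\end{proof}

\begin{proof}[Proof of the Corollary]
Both $a_\varphi$ and $\overline{a_\varphi}$ are geometric of weight $m$, so Proposition \ref{prop:two} applies
to $|a_\varphi|^2$. Hecke's mean square bound shows that the series converges absolutely at $s=0$ when $w<-6$.
By Lemma \ref{lem:wald}, we have
$\Lambda_\varphi(y^2)/\Lambda_\varphi(d_0)=|a_\varphi(y)|^2/|a_\varphi(\sqrt{d_0})|^2$, and the last
denominator is algebraic.
\end{proof}

\end{document}
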